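\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remarks}[Theorem]{Remarks}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fpbar}{\overline{\mathbb F}_p}

\begin{document}

\title[A family of derived equivalent symmetric algebras]
{On a one-parameter family of derived equivalent symmetric algebras
and a question of Rickard}
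\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every algebraically closed field we construct infinitely many
symmetric algebras which are derived equivalent, have the same Cartan
matrix, and are pairwise not Morita equivalent. This answers a question
of Rickard. Over the algebraic closure of a finite field, the construction
gives a non-constant algebraic family all of whose members are derived
equivalent. The equivalences come from spherical twists, which move a
central element by amounts depending on roots of unity.
\end{abstract}

\maketitle

\section{Introduction}

Rickard showed in \cite{Ri13} that a block of a finite group can be derived
equivalent to infinitely many algebras, no two of which are Morita
equivalent. In his examples the Cartan invariants are unbounded. He asked
whether they can be bounded, and pointed out that the answer is unclear
even if one forgets about blocks: can an infinite set of derived
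equivalent algebras, pairwise not Morita equivalent, share one Cartan
matrix? Because tilting complexes are rigid, such a set is countable when
the ground field is algebraically closed \cite{AR}; see also \cite{HS}.
This excludes continuous families over uncountable fields. We show that
the infinite sets exist, and that over $\Fpbar$ even the continuous
families do.

\begin{Theorem}\label{main}
Let $k$ be an algebraically closed field. There is a family
$(A_c)_{c\in k}$ of basic symmetric $k$-algebras of dimension $848$, with
seven simple modules and a common Cartan matrix, whose structure constants
are polynomials in $c$ over the prime field, such that the following hold.

(i) For each $c$ there are only finitely many $c'$ with $A_{c'}\cong A_c$.

(ii) There is an infinite additive subgroup $H$ of $k$ such that $A_c$ and
$A_{c'}$ are derived equivalent whenever $c-c'\in H$. If $k$ has
characteristic $p>0$, one may take $H=\Fpbar$.

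In particular, if $k=\Fpbar$, then all the algebras $A_c$ are derived
equivalent.
\end{Theorem}

The main case is $k=\Fpbar$. The closest earlier results known to us are
geometric. Lesieutre \cite{Le} found infinitely many derived equivalent
threefolds in one family, and the translation principle for noncommutative
quadrics \cite{VdB} is of a similar nature. In both, a group acts
birationally on a parameter space and the points of an orbit give
equivalent categories. This mechanism can be expected to produce algebras
as well when $k$ is not algebraic over a finite field. It cannot work over
$\Fpbar$, where a group of birational maps defined over a fixed finite
field has only finite orbits. Our equivalences are instead defined over
larger and larger finite fields.

Theorem \ref{main} will be deduced from a general reflection formula. Let
$\Lambda$ be a connected directed algebra with primitive idempotents $e_i$.
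Let $Y$ be a left $\Lambda$-module with $\End_\Lambda(Y)=k$, and let
$\delta:\Lambda\to\End_k(Y)$ be a derivation vanishing on the $e_i$, that
is, a first order deformation of $Y$. Suppose that $(E,d)$ is a bounded
complex of finitely generated projective right $\Lambda$-modules such that
$E\otimes_\Lambda Y$ is acyclic. Write $d$ as a matrix over $\Lambda$, choose
a contraction $h$ of $E\otimes_\Lambda Y$, and put
$$\tau(E)=\Str(\delta(d)h)\in k,$$
where $\Str$ is the supertrace. This is the logarithmic derivative, along
$\delta$, of the determinant of $E\otimes_\Lambda Y$. Write
$(E,X)=\chi(E,X)+\chi(X,E)$ for the symmetrised Euler form.

\begin{Theorem}\label{reflect}
With this notation, there are basic algebras $B(\xi)$, indexed by
$\xi\in\Hom(K_0(\Lambda),k)$ and having a common Cartan matrix, with the
following property. If $E$ is exceptional and $E\otimes_\Lambda Y$ is
acyclic, then $B(\xi)$ is derived equivalent to $B(\xi')$, where
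$$\xi'=\xi-\bigl(\xi([E])+\tau(E)\bigr)\,(E,-).$$
\end{Theorem}

The algebras $B(\xi)$ are defined in Section 3. Without the term $\tau(E)$,
the formula is an ordinary reflection, like the one for deformed
preprojective algebras in \cite{CH}, and in characteristic $p$ these
generate a finite group. The point is that $\tau(E)$ is not determined by
the class of $E$ in $K_0(\Lambda)$. Two further steps lead to Theorem
\ref{main}. In Section 4 we find a single algebra $\Lambda$ for which
$\tau(E)$ can be any root of unity other than $1$. In Section 5 we show that
the resulting change of $\xi$ cannot be undone by an isomorphism.

\begin{Remarks}
(i) We do not claim that the $A_c$ are derived equivalent to a block of a
finite group, and we do not treat Rickard's question for blocks. Theorem
\ref{main} shows that a finiteness theorem for blocks must use more than
their being symmetric and defined over a finite field.

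(ii) Let $k=\Fpbar$. An algebra isomorphic to its twist by the $m$-th power
of Frobenius has a form over $\mathbb F_{p^m}$ \cite{Ke}, and there are
only finitely many such algebras of a given dimension. So the
Morita--Frobenius numbers of the $A_c$ are unbounded, although these
algebras have the same dimension and the same derived category.
\end{Remarks}

\section{Background results on twists and trivial extensions}

Throughout, $k$ is algebraically closed, algebras and modules are finite
dimensional, and $D=\Hom_k(-,k)$. For an algebra $A$, let $\CK(A)$ be the
homotopy category of bounded complexes of projective right $A$-modules. For
$X,Z\in\CK(A)$ we write $\Hom^\bullet(X,Z)$ for the complex of
homomorphisms, $\Hom^*(X,Z)$ for its cohomology, and $\chi(X,Z)$ for its
Euler characteristic. We call $E$ \emph{exceptional} if $\Hom^*(E,E)=k$.
For a bimodule $F$, we denote by $A\ltimes F$ the algebra $A\oplus F$ in
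which $F^2=0$.

An algebra $\Lambda$ is \emph{directed} if $1$ is a sum of orthogonal
idempotents $e_i$ with $e_i\Lambda e_i=ke_i$, which can be ordered so that
$e_i\Lambda e_j=0$ for $i<j$.

Let $T$ be a symmetric algebra with symmetrising form $\lambda$ and
primitive idempotents $e_i$. Decompose the terms of $X\in\CK(T)$ into
summands $e_{i(\alpha)}T$, the summand $\alpha$ lying in degree $|\alpha|$.
An endomorphism $u$ of $X$ is then a matrix over $T$, and we set
\begin{equation}\label{trace}
\Tr_X(u)=\sum_\alpha(-1)^{|\alpha|}\lambda(u_{\alpha\alpha}).
\end{equation}
We use the following standard facts. The number $\Tr_X(u)$ is independent of
the decomposition and depends only on the homotopy class of $u$. For
$u:X\to Z$ and $v:Z\to X$ we have $\Tr_X(vu)=\Tr_Z(uv)$, and this is a
perfect pairing between $\Hom_{\CK(T)}(X,Z)$ and $\Hom_{\CK(T)}(Z,X)$.

For an algebra $C$ and $M\in\CK(C)$, the \emph{twist} along $M$ is the functor
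$$t_M(X)=\cone\bigl(\Hom^\bullet(M,X)\otimes_kM\to X\bigr).$$
The next lemma is the case of dimension zero of the theorem of Seidel and
Thomas on spherical twists \cite{ST}; see also \cite{RZ}. We include a proof.

\begin{Lemma}\label{twist}
Suppose that $\Hom^*(M,M)\cong k[x]/(x^2)$, in degree $0$, and that the
composition pairing
$$\Hom(X,M)\times\Hom(M,X)\to\End(M)/k$$
is perfect for all $X\in\CK(C)$. Then $t_M$ is a self-equivalence of
$\CK(C)$. Moreover, there is an automorphism $z\mapsto z'$ of the centre
$Z(C)$ such that $t_M(z'\cdot1_X)=z\cdot1_{t_MX}$ for all $X\in\CK(C)$.
\end{Lemma}

\begin{proof}
Let $X,Z\in\CK(C)$, and put $P=\Hom^\bullet(M,X)$ and $Q=\Hom^\bullet(M,Z)$.
Then $\Hom^\bullet(t_MX,t_MZ)$ is the total complex of the square
$$\begin{array}{ccc}
Q\otimes\Hom^\bullet(X,M)&\longrightarrow&\Hom^\bullet(X,Z)\\
\downarrow&&\downarrow\\
\Hom_k^\bullet(P,Q)\otimes\Hom^\bullet(M,M)&\longrightarrow&\Hom_k^\bullet(P,Q).
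\end{array}$$
The lower right corner and $\Hom_k^\bullet(P,Q)\otimes1_M$ span an acyclic
subcomplex. Modulo this subcomplex, $t_M$ identifies $\Hom^\bullet(X,Z)$ with
the upper right corner. Up to shift, the remaining quotient is the tensor
product of $Q$ with the cone of
$$\Hom^\bullet(X,M)\to DP\otimes\bigl(\Hom^\bullet(M,M)/k\bigr).$$
This map is a quasi-isomorphism by hypothesis, so $t_M$ is fully faithful.
Its essential image is a triangulated subcategory containing
$t_MM\cong M[1]$ and $t_MX$, and therefore containing $X$.

The functor $t_M$ is $-\otimes_CW$, where $W$ is the complex of bimodules
$t_M(C)$. As it is an equivalence, left and right multiplication both
identify $Z(C)$ with the endomorphism ring of $W$ in the derived category
of bimodules \cite{Ri91}. Let $z'$ be the element whose left action is the
right action of $z$.
\end{proof}

\begin{Lemma}\label{root}
In the situation of Lemma \ref{twist}, the algebras $C[y]/(y^2-z)$ and
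$C[y]/(y^2-z')$, with $y$ central, are derived equivalent.
\end{Lemma}

\begin{proof}
Put $B=C[y]/(y^2-z)$. The complex $W=t_M(C)$ is a tilting complex, and $t_M$
gives an isomorphism $C\to\End(W)$ taking $z'$ to $z\cdot1_W$. Since
$B=C\oplus Cy$ as a $C$-bimodule,
$$\Hom^*_B(W\otimes_CB,W\otimes_CB)=\End(W)\oplus\End(W)y,$$
where $y$ is central and $y^2=z\cdot1_W$. This algebra lies in degree $0$
and is isomorphic to $C[y]/(y^2-z')$. Also $W\otimes_CB$ generates $\CK(B)$,
because $W$ generates $\CK(C)$. So $W\otimes_CB$ is a tilting complex, and
Rickard's theorem \cite{Ri89a} applies.
\end{proof}

\begin{Lemma}\label{trivext}
(i) If $B$ and $B'$ are derived equivalent, then so are the symmetric
algebras $B\ltimes DB$ and $B'\ltimes DB'$.

(ii) For a given algebra $A$, there are up to isomorphism only finitely many
algebras $B$ with $B\ltimes DB\cong A$.
\end{Lemma}

\begin{proof}
Part (i) is \cite[Theorem 3.1]{Ri89b}. For (ii), fix a maximal torus of the
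algebraic group $\Aut(A)$. An isomorphism $A\cong B\ltimes DB$ gives a
one-parameter subgroup of $\Aut(A)$ which scales $DB$ and has fixed algebra
$B$. It is conjugate to a one-parameter subgroup of the chosen torus. Hence
$B$ is isomorphic to a subalgebra of $A$ which is a sum of weight spaces of
that torus, and there are finitely many such sums.
\end{proof}

\section{Preliminary calculations}

In this section we assume the following.

\begin{Hypothesis}\label{hyp}
$\Lambda$ is a connected directed algebra with idempotents $e_i$, $Y$ is a
left $\Lambda$-module with $\End_\Lambda(Y)=k$, and
$\delta:\Lambda\to\End_k(Y)$ is a derivation with $\delta(e_i)=0$ for all $i$.
\end{Hypothesis}

Make $\widetilde\Lambda=\Lambda\oplus\End_k(Y)$ into a $\Lambda$-bimodule by
$$r(a,f)=(ra,\ rf+\delta(r)a),\qquad (a,f)r=(ar,\ fr).$$
Let $F=D\widetilde\Lambda$, with $(r\varphi s)(x)=\varphi(sxr)$. For
$\varphi\in F$, define $\bar\varphi\in\End_k(Y)$ by
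$\varphi(0,f)=\tr(\bar\varphi f)$. The map $\varphi\mapsto\bar\varphi$ is a
bimodule homomorphism, and we have an exact sequence
\begin{equation}\label{ext}
0\to D\Lambda\to F\to\End_k(Y)\to0.
\end{equation}
Put
$$T=\Lambda\ltimes D\Lambda\ \subseteq\ C=\Lambda\ltimes F.$$
We view $Y$ as a $T$-module, and extend $\delta$ to $T$, through the
projection $T\to\Lambda$. Thus $C/T\cong\End_k(Y)$ as a $T$-bimodule. Define
$\lambda:C\to k$ by $\lambda(r+\varphi)=\varphi(1,0)$. Its restriction to $T$
is the usual symmetrising form, and $\lambda(e_i)=0$.

Identify $K_0(T)$ with $K_0(\Lambda)$, and put $\Xi=\Hom(K_0(\Lambda),k)$. We
regard $\Xi$ as the subspace of $D\Lambda$ of forms vanishing on the radical,
so that $\xi(e_i)=\xi([e_i\Lambda])$. It contains the character
$\xi_Y:r\mapsto\tr(r|Y)$. Finally, define $\kappa\in F$ by $\kappa(a,f)=\tr(f)$.
Then $\bar\kappa=1$, and $\lambda(\kappa e_i)=0$ for all $i$.

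\begin{Lemma}\label{centre}
(i) $\lambda(r\varphi-\varphi r)=-\tr(\delta(r)\bar\varphi)$ for $r\in T$ and
$\varphi\in F$.

(ii) $Z(C)=k\oplus\Xi\oplus k\kappa$, and its radical is $\Xi\oplus k\kappa$.

(iii) For each $s\in k$ there is an automorphism of $C$ which fixes $T$
pointwise and takes $\kappa$ to $\kappa+s\xi_Y$.
\end{Lemma}

\begin{proof}
(i) Both sides vanish if $r\in D\Lambda$. If $r\in\Lambda$, then
$\lambda(r\varphi)=\varphi(r,0)$ and $\lambda(\varphi r)=\varphi(r,\delta(r))$.

(ii) We have $\kappa(r(a,f))-\kappa((a,f)r)=\tr(\delta(r)a)$. Now $\delta$
vanishes on $e_i\Lambda e_i$ and maps $e_i\Lambda e_j$ into
$e_i\End_k(Y)e_j$. For $i\ne j$, one of $e_i\Lambda e_j$ and $e_j\Lambda e_i$
is zero. So $\tr(\delta(r)a)=0$, and $\kappa$ commutes with $\Lambda$.

Since $Z(\Lambda)=k$ and $F^2=0$, the centre of $C$ is the sum of $k$ and the
space of $\varphi\in F$ commuting with $\Lambda$. For such a $\varphi$ we have
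$\bar\varphi\in\End_\Lambda(Y)=k$. After subtracting a multiple of $\kappa$,
we get an element of $D\Lambda$ vanishing on $[\Lambda,\Lambda]$, which is the
radical of $\Lambda$.

(iii) Let $\nu(\varphi)\in D\Lambda$ be the form $r\mapsto\tr(\bar\varphi r)$.
Then $\nu$ is a bimodule endomorphism of $F$ with $\nu(D\Lambda)=0$ and
$\nu(\kappa)=\xi_Y$. Take the identity on $\Lambda$ and $1+s\nu$ on $F$.
\end{proof}

The algebras of Theorem \ref{reflect} are
$$B(\xi)=C[y]/(y^2-\kappa-\xi),\qquad\xi\in\Xi.$$
The ideal generated by $F$ and $y$ is nilpotent, with quotient $\Lambda$. So
$B(\xi)$ is basic, with primitive idempotents $e_i$. Its Cartan matrix is
twice that of $C$, and its structure constants are affine functions of $\xi$.

Let $\CS$ be the triangulated subcategory of $\CK(T)$ consisting of the $X$
for which $X\otimes_TY$ is acyclic. Write $X_C=X\otimes_TC$.

\begin{Lemma}\label{induce}
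Let $X,Z\in\CK(T)$, at least one of which lies in $\CS$. Then
$\Hom_T^\bullet(X,Z)\to\Hom_C^\bullet(X_C,Z_C)$ is a quasi-isomorphism.
\end{Lemma}

\begin{proof}
The map is the inclusion of matrices over $T$ in matrices over $C$. By
\eqref{ext}, its cokernel is $\Hom_k^\bullet(X\otimes_TY,Z\otimes_TY)$, which
is acyclic.
\end{proof}

So for $X\in\CS$ and $z\in Z(C)$ there is a unique endomorphism $z_X$ of $X$
in $\CK(T)$ which induces multiplication by $z$ on $X_C$. Put
$$\phi_X(z)=\Tr_X(z_X).$$
This depends only on the isomorphism class of $X$. As in the introduction,
write the differential $d$ of $X$ as a matrix, choose $h$ of degree $-1$ on
$X\otimes_TY$ with $dh+hd=1$, and put $\tau(X)=\Str(\delta(d)h)$.

\begin{Proposition}\label{formula}
Let $z=\xi+c\kappa$ with $\xi\in\Xi$ and $c\in k$.

(i) For $X\in\CS$ we have $\phi_X(z)=\xi([X])+c\,\tau(X)$. In particular,
$\tau(X)$ does not depend on the choices made.

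(ii) For a morphism $X\to Z$ in $\CS$ with cone $X'$, we have
$\phi_{X'}(z)=\phi_Z(z)-\phi_X(z)$.
\end{Proposition}

\begin{proof}
(i) By \eqref{ext} there is an endomorphism $g$ of $X_C$ of degree $-1$, with
entries in $F$, such that $\bar g=ch$. The chain map $z-(dg+gd)$ has entries
in $T$, since its image in $\End_k(X\otimes_TY)$ is $c-c(dh+hd)=0$. It
therefore represents $z_X$. Formula \eqref{trace} makes sense for matrices
over $C$, and we apply it to the two terms separately. The term $z$ gives
$\xi([X])$. By Lemma \ref{centre}(i), the term $dg+gd$ gives
$$\sum_{\alpha,\beta}(-1)^{|\alpha|}
\lambda(d_{\alpha\beta}g_{\beta\alpha}-g_{\beta\alpha}d_{\alpha\beta})
=-\Str(\delta(d)\bar g)=-c\,\tau(X).$$

(ii) The differential of $X'$ is block triangular. A short exact sequence of
acyclic complexes of vector spaces splits, so $X'\otimes_TY$ has a
contraction of the same triangular shape. Its diagonal blocks are
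contractions of $Z\otimes_TY$ and $X[1]\otimes_TY$. Hence
$\tau(X')=\tau(Z)-\tau(X)$, and (i) gives the result.
\end{proof}

\section{Exceptional complexes attached to roots of unity}

We now choose $\Lambda$, $Y$ and $\delta$. Let $S=\PP^1\times\PP^1$, with
coordinates $(x_0:x_1)$ and $(y_0:y_1)$, and take a further line $\PP^1$ with
coordinates $(t_0:t_1)$. Let $\Sigma\subset S\times\PP^1$ be the divisor
$$(x_0y_1-x_1y_0)(t_0x_0y_1-t_1x_1y_0)=0,$$
with projections $q:\Sigma\to S$ and $\pi:\Sigma\to\PP^1$. It has degree
$(2,2,1)$. A line bundle on $(\PP^1)^3$ whose three degrees are at least $-1$
has no higher cohomology, and so
\begin{equation}\label{vanish}
H^m(\Sigma,\CO_\Sigma(i,j,l))=0\qquad(m>0,\ i,j\geq1,\ l\geq0).
\end{equation}

Consider the $k$-linear category with the seven objects
$$\CO_{\PP^1}(-1),\quad\CO_{\PP^1},\qquad
\CO_S(i,j)\ \ (i,j\in\{1,2\}),\qquad w,$$
and the following morphisms. Between line bundles on the same variety we take
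all homomorphisms. From a bundle $L$ on $\PP^1$ to a bundle $L'$ on $S$ we take
$\Hom_\Sigma(\pi^*L,q^*L')$, and in the opposite direction we take $0$. Write
$v$ for the object $\CO_S(1,1)$. We put $\Hom(w,w)=k$, and for $L\neq w$ we put
$\Hom(w,L)=\Hom(v,L)$ and $\Hom(L,w)=0$. Composition is the evident one.

Let $\Lambda$ be the algebra of this category, with $e_i\Lambda e_j=\Hom(j,i)$.
It is connected and directed, and is defined over the prime field. We identify
the object $i$ with the projective module $e_i\Lambda$. The morphisms on
$\PP^1$, those on $S$, those from $\PP^1$ to $S$, and those starting at $w$
contribute in turn to
$$\dim_k\Lambda=4+16+74+10=104.$$

The quotient of $\Lambda$ by the ideal generated by the last five idempotents
is the Kronecker algebra, with arrows $t_0,t_1$. Let $Y$ be the module over
this quotient which is $k$ at both vertices, with $t_0$ acting as $0$ and $t_1$
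as $1$. Let $\delta$ be the derivation which factors through this quotient,
vanishes on the idempotents, and has $\delta(t_0)=-1$ and $\delta(t_1)=0$. Then
Hypothesis \ref{hyp} holds. For $\zeta\in k$, let $U_\zeta\in\CK(\Lambda)$ be
the complex
$$\CO_{\PP^1}(-1)\xrightarrow{\ t_1-\zeta t_0\ }\CO_{\PP^1}$$
in degrees $-1$ and $0$. As a complex of sheaves it resolves the skyscraper
sheaf $\CO_\zeta$ at $t_1/t_0=\zeta$. On $U_\zeta\otimes_\Lambda Y$ we have
$d=1$ and $\delta(d)=\zeta$. So this complex is acyclic and
$\tau(U_\zeta)=\zeta$.

\begin{Lemma}\label{push}
Let $n$ be a positive integer which is non-zero in $k$, and let $\zeta\neq1$
satisfy $\zeta^n=1$. Then
$$R\pi_*q^*\CO_S(n,-n)\cong\CO_\zeta[-1]\oplus N,$$
where the support of $N$ is finite and does not contain $\zeta$.
\end{Lemma}

\begin{proof}
Put $t=t_1/t_0$ and work over the open set $V=\PP^1\setminus\{0,1,\infty\}$.
There $\Sigma$ is the union of the divisors $\Delta:x_0y_1=x_1y_0$ and
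$\Gamma:x_0y_1=tx_1y_0$, each isomorphic to $\PP^1\times V$. Their
scheme-theoretic intersection consists of the two disjoint sections
$x_1=y_1=0$ and $x_0=y_0=0$. Near these sections, $q^*\CO_S(n,-n)$ is
trivialised by $s_0=(x_0/y_0)^n$ and by $s_1=(x_1/y_1)^n$ respectively. We
have $s_0=s_1$ on $\Delta$ and $s_0=t^ns_1$ on $\Gamma$. So on each component,
$s_0$ extends to a nowhere vanishing section. The exact sequence
$$0\to\CO_\Sigma\to\CO_\Delta\oplus\CO_\Gamma\to\CO_{\Delta\cap\Gamma}\to0$$
now shows that over $V$ the direct image is represented by the complex
$$\CO_V^2\xrightarrow{\left(\begin{smallmatrix}1&-1\\1&-t^n\end{smallmatrix}\right)}\CO_V^2$$
in degrees $0$ and $1$. This is $(\CO_V/(t^n-1))[-1]$. Hence the direct image
has finite support on $\PP^1$, and is the direct sum of its parts at the points
of that support. Since $\zeta$ is a simple root of $t^n-1$, the part at $\zeta$
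is $\CO_\zeta[-1]$.
\end{proof}

The passage from such a direct summand to an exceptional object is the one
which underlies the example of Bondal and Kuznetsov \cite{Ku}.

\begin{Proposition}\label{exceptional}
For $n$ and $\zeta$ as in Lemma \ref{push}, there is an exceptional complex
$E=E_{n,\zeta}\in\CK(\Lambda)$ with the following properties.

(i) $E\otimes_\Lambda Y$ is acyclic and $\tau(E)=\zeta$.

(ii) The image of $[E]$ in $K_0(\Lambda)\otimes k$ depends only on the image of
$n$ in $k$.

(iii) $(E,e_w\Lambda)=-n^2$.
\end{Proposition}

\begin{proof}
The two bundles on $\PP^1$ form a full strong exceptional collection, and so do
the four bundles on $S$ \cite{Be}. So bounded complexes of their direct sums,
up to homotopy, form the bounded derived categories of $\PP^1$ and of $S$.
Choose such a complex $G$ representing $\CO_S(n,-n)$, and regard it as an
object of $\CK(\Lambda)$. It is exceptional.

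If $U$ is a complex of sums of the two bundles on $\PP^1$, then
$\Hom^*_\Lambda(G,U)=0$. By \eqref{vanish} and adjunction there are
isomorphisms, natural in $U$,
$$\Hom^*_\Lambda(U,G)\cong\operatorname{Ext}^*_\Sigma(\pi^*U,q^*G)
\cong\operatorname{Ext}^*_{\PP^1}(U,R\pi_*q^*\CO_S(n,-n)).$$
Let $u:U_\zeta[-1]\to G$ correspond to the inclusion of the first summand in
Lemma \ref{push}, and let $E$ be its cone. Thus there is a triangle
$$G\to E\to U_\zeta\to G[1].$$
Since $\operatorname{Ext}^*(\CO_\zeta,N)=0$, the map $\Hom^*(U_\zeta,u)$ is an
isomorphism. So $\Hom^*(U_\zeta,E)=0$, and
$$\Hom^*(E,E)\cong\Hom^*(G,E)\cong\Hom^*(G,G)=k.$$

Every term of $G\otimes_\Lambda Y$ is zero, so (i) follows from the calculation
for $U_\zeta$. Next, $[E]=[G]+[U_\zeta]$, and $[U_\zeta]$ is independent of
$\zeta$. On $\PP^1$ we have $[\CO(m)]=(2-m)[\CO(1)]+(m-1)[\CO(2)]$. Hence the
coordinates of $[G]$ are polynomials in $n$ with integer coefficients, which
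proves (ii). Finally, $\chi(E,e_w\Lambda)=0$ and
$$\chi(e_w\Lambda,E)=\chi(e_v\Lambda,G)=\chi(\CO_S(n-1,-n-1))=-n^2.\qedhere$$
\end{proof}

\section{Isomorphisms between the algebras $B(\xi)$}

In this section we assume Hypothesis \ref{hyp}. Let $v\neq w$ be vertices with
$e_vY=e_wY=0$ and $\dim_ke_v\Lambda e_w=1$. The vertices $v,w$ of Section 4
have these properties.

\begin{Proposition}\label{ratio}
Let $\xi,\eta\in\Xi$ both be non-zero at $e_v$ and at $e_w$. If there is an
isomorphism $\psi:B(\xi)\to B(\eta)$ with $\psi(e_v)=e_v$ and $\psi(e_w)=e_w$,
then
$$\xi(e_v)/\xi(e_w)=\eta(e_v)/\eta(e_w).$$
\end{Proposition}

\begin{proof}
Put $e=e_v+e_w$. Since $eY=0$, we have $eCe=eTe$. This algebra has a basis
$e_v,e_w,\alpha,\beta,\alpha\beta,\beta\alpha$, where $\alpha$ spans
$e_v\Lambda e_w$ and $\beta\in e_w(D\Lambda)e_v$ is dual to $\alpha$. We have
$\lambda(\alpha\beta)=\lambda(\beta\alpha)=1$ and
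$\alpha\beta\alpha=\beta\alpha\beta=0$. The element $\kappa e_v$ is a multiple
of $\alpha\beta$ on which $\lambda$ vanishes, so it is zero. Likewise
$\kappa e_w=0$. Therefore, in $B(\xi)$,
\begin{equation}\label{square}
y^2e_v=\xi(e_v)\alpha\beta,\qquad y^2e_w=\xi(e_w)\beta\alpha.
\end{equation}
Thus $e_vB(\xi)e_v$ and $e_wB(\xi)e_w$ are both $k[y]/(y^4)$. The spaces
$e_vB(\xi)e_w$ and $e_wB(\xi)e_v$ have bases $\alpha,y\alpha$ and
$\beta,y\beta$, and $y^2$ annihilates them. The same holds in $B(\eta)$.

Hence there are scalars $r,s,a,b$ with
$$\psi(ye_v)\equiv rye_v,\quad\psi(ye_w)\equiv sye_w\pmod{y^2},\qquad
\psi(\alpha)\equiv a\alpha,\quad\psi(\beta)\equiv b\beta\pmod y.$$
Apply $\psi$ to $(ye_v)\alpha=\alpha(ye_w)\neq0$. This gives $ra=as\neq0$, so
$r=s\neq0$. Now apply $\psi$ to \eqref{square} and compare coefficients modulo
$y^3$. We obtain
$$r^2\eta(e_v)=ab\,\xi(e_v),\qquad r^2\eta(e_w)=ab\,\xi(e_w).$$
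Dividing the first equation by the second completes the proof.
\end{proof}

\section{Proof of Theorem \ref{reflect} and Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{reflect}]
Put $M=E\otimes_\Lambda T$. Then $M\in\CS$ and $\tau(M)=\tau(E)$. For
$X\in\CK(\Lambda)$,
$$\Hom^*_T(M,X\otimes_\Lambda T)\cong\Hom^*_\Lambda(E,X)\oplus D\Hom^*_\Lambda(X,E).$$
So $\Hom^*(M,M)\cong k[x]/(x^2)$, in degree $0$, and $\chi(M,-)=(E,-)$ on $K_0$.
Since $\Tr_M(1)=0$, the trace identifies $\End(M)/k$ with $k$. Thus $M$
satisfies the hypotheses of Lemma \ref{twist} in $\CK(T)$.

By Lemma \ref{induce}, $M_C$ has the same graded endomorphism algebra as $M$,
and its composition pairing is perfect for all shifts of projective
$C$-modules. By the five lemma the pairing is perfect for all objects of
$\CK(C)$. So Lemmas \ref{twist} and \ref{root} apply to $M_C$. Let
$z=\kappa+\xi$, and let $z'$ be the corresponding central element. Then
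$B(\xi)$ is derived equivalent to $C[y]/(y^2-z')$. It remains to identify $z'$.

By Lemma \ref{induce}, there is a natural isomorphism
$(t_MX)_C\cong t_{M_C}(X_C)$ for $X\in\CK(T)$. If $X\in\CS$, then
$t_MX\in\CS$, and it follows that
$$t_M(z'_X)=z_{t_MX}.$$
For an endomorphism $u$ of $X$, inducing $u_*$ on $\Hom^\bullet(M,X)$, formula
\eqref{trace} gives
$$\Tr_{t_MX}(t_Mu)=\Tr_X(u)-\Str(u_*)\Tr_M(1)=\Tr_X(u).$$
Together with Proposition \ref{formula}, this shows that for all $X\in\CS$,
$$\phi_X(z')=\phi_{t_MX}(z)=\phi_X(z)-\chi(M,X)\phi_M(z)=\phi_X(\kappa+\xi').$$
As $z'$ is nilpotent, Lemma \ref{centre}(ii) lets us write
$z'-\kappa-\xi'=\eta+c\kappa$ with $\eta\in\Xi$ and $c\in k$. We have shown that
\begin{equation}\label{error}
\eta([X])+c\,\tau(X)=0\qquad(X\in\CS).
\end{equation}

We claim that $c=0$. Let $Z$ be any object of $\CK(T)$, and suppose that
multiplication by $\eta_0+c_0\kappa$ on $Z_C$ is induced by an endomorphism of
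$Z$, where $\eta_0\in\Xi$. Passing to the cokernel in the proof of Lemma
\ref{induce}, we see that $c_0$ acts as zero on $H^*(Z\otimes_TY)$. More
generally, that cokernel defines a map
$$\rho_Z:\End_{\CK(C)}(Z_C)\to\End_k(H^*(Z\otimes_TY)),$$
which takes $\eta_0+c_0\kappa$ to $c_0$. Now take $Z=t_M(T)$, with its
canonical map $\iota:T\to Z$. The map $\iota\otimes_TY$ is a quasi-isomorphism,
because $M\in\CS$. Naturality of the map from the identity to $t_{M_C}$ gives
$z\iota_C=\iota_Cz'$ in $\CK(C)$. The images of the two sides in
$H^0\Hom_k^\bullet(Y,Z\otimes_TY)$ are $\iota\otimes_TY$ and
$(1+c)(\iota\otimes_TY)$. As $Y\neq0$, we get $c=0$.

Next we claim that $\eta\in k\xi_Y$. Put $d_i=\dim_ke_iY$, so that
$\xi_Y(e_i)=d_i$. For the algebra of Section 4, the claim follows at once from
\eqref{error}: taking $X=e_iT$ with $e_iY=0$ gives $\eta(e_i)=0$, and taking
$X=U_0\otimes_\Lambda T$ shows that $\eta$ has the same value at the two
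remaining vertices. In general we argue as follows. For $X,Z\in\CK(T)$ and a
chain map $u:X_C\to Z_C$, write $\bar u$ for its image in
$\Hom_k^\bullet(X\otimes_TY,Z\otimes_TY)$. Take $X=e_iT$ and $Z=t_MX$, with the
canonical map $\iota:X\to Z$. Choose a chain endomorphism $z_0$ of $M$
representing $z_M$, and a homotopy $g$ with $z=z_0+dg+gd$ on $M_C$ and with
entries in $F$, as in Proposition \ref{formula}. Extend $1\otimes g$ by zero to
an endomorphism $G$ of $Z_C$ of degree $-1$, with the sign dictated by the
cone. Then $u=z-(dG+Gd)$ is block triangular. Its diagonal blocks are $z$ on
$X_C$ and $1\otimes z_0$ on the shifted copy of
$\Hom^\bullet(M,X)\otimes M_C$. On the other hand, $z\cdot1_{Z_C}$ is
represented by a block triangular map $u'$ with diagonal blocks $z'$ and
$a\otimes1$, where $a$ represents the action of $z'$ on $\Hom^\bullet(M,X)$.
The two maps are homotopic. By Lemma \ref{centre}(i), the values of
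\eqref{trace} on them differ by $\Str(\delta(d)\bar g')$, where $g'$ is a
homotopy between them. Here $\bar u-\bar u'$ vanishes on the subcomplex
$X\otimes_TY$, since $c=0$, and induces zero on the acyclic quotient; also
$\delta(d)$ vanishes on $X\otimes_TY$. Choose an acyclic complement to
$X\otimes_TY$ in $Z\otimes_TY$, with contraction $h$, and extend $h$ by zero.
Then $\delta(d)=\delta(d)(dh+hd)$. As $\delta(d)$ anticommutes with $d$, we
obtain
$$\Str(\delta(d)\bar g')=\pm\Str\bigl(\delta(d)h(\bar u-\bar u')\bigr)=0,$$
because $\bar u-\bar u'$ has image in $X\otimes_TY$. So \eqref{trace} has the
same value on $u$ and $u'$, that is,
$$\xi(e_i)-\chi(M,X)\phi_M(z)=\lambda(z'e_i)=\xi'(e_i)+\eta(e_i).$$
Hence in fact $\eta=0$.

In either case $z'=\kappa+\xi'+s\xi_Y$ for some $s\in k$. By Lemma
\ref{centre}(iii), $C[y]/(y^2-z')\cong B(\xi')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
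Take $\Lambda$, $Y$, $\delta$, $v$ and $w$ as in Section 4. Fix an integer
$n_0\geq3$ which is non-zero in $k$. Let $R$ be the set of $\zeta\neq1$ in $k$
such that $\zeta^n=1$ for some positive integer $n$ having the same image in $k$
as $n_0$. For each $\zeta\in R$, choose such an $n$ and put
$E_\zeta=E_{n,\zeta}$.

Let $\xi_0\in\Xi$ take the value $1$ at $e_v$ and $0$ at the other $e_i$. By
Proposition \ref{exceptional}, the form $f=(E_\zeta,-)\in\Xi$ and the scalar
$a=\xi_0([E_\zeta])$ are independent of $\zeta\in R$. Moreover
$f(e_w)=-n_0^2\neq0$ and $f([E_\zeta])=2$. Define
$$\xi_c=\xi_0+cf,\qquad B_c=B(\xi_c),\qquad A_c=B_c\ltimes DB_c.$$
The $A_c$ are basic and symmetric, with seven simple modules and a common
Cartan matrix. Their structure constants are polynomials in $c$ over the prime
field. Since $\dim_kC=2\cdot104+4=212$, they have dimension $848$.

(i) For all but at most two values of $c$, both $\xi_c(e_v)$ and $\xi_c(e_w)$
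are non-zero. For such $c$ the ratio
$$\frac{\xi_c(e_v)}{\xi_c(e_w)}=\frac{c^{-1}+f(e_v)}{f(e_w)}$$
determines $c$. Suppose that infinitely many of the $B_c$ are isomorphic to one
of them. Complete sets of primitive orthogonal idempotents are conjugate, so the
isomorphisms may be chosen to permute the $e_i$. Infinitely many of them induce
the same permutation. We obtain isomorphisms fixing every $e_i$ between
infinitely many of the $B_c$, contrary to Proposition \ref{ratio}. So each
isomorphism class contains only finitely many $B_c$. By Lemma
\ref{trivext}(ii), the same is true of the $A_c$.

(ii) For $\zeta\in R$ we have $\xi_c([E_\zeta])+\tau(E_\zeta)=a+2c+\zeta$. By
Theorem \ref{reflect}, $B_c$ is derived equivalent to $B_{-c-a-\zeta}$.
Applying this again with $\zeta'\in R$, we see that $B_c$ is derived equivalent
to $B_{c+\zeta-\zeta'}$. Let $H$ be the additive group generated by the
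differences $\zeta-\zeta'$. By Lemma \ref{trivext}(i), $A_c$ and $A_{c'}$ are
derived equivalent whenever $c-c'\in H$.

The set $R$ has at least $n_0-1\geq2$ elements. So $H\neq0$, and in
characteristic zero $H$ is infinite. Suppose that $k$ has characteristic $p>0$.
Every $\zeta\in\Fpbar\setminus\{0,1\}$ has finite order $m$ prime to $p$, and
some positive multiple of $m$ is congruent to $n_0$ modulo $p$. Therefore
$R=\Fpbar\setminus\{0,1\}$ and $H=\Fpbar$.
\end{proof}

\end{document}
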